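# A short proof of the Higashitani–Ueyama theorem on skew quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higashitani and Ueyama showed that the stable category of graded maximal Cohen–Macaulay modules over a $(\pm1)$-skew quadric is $\mathsf{D^b}(\operatorname{mod}k^{2^r})$, where $r$ is the nullity of a bordered adjacency matrix over $\mathbb F_2$. We give a direct proof that uses neither Koszul duality nor Knörrer periodicity. Differentiating the equation $d^2=f$ shows that a reduced matrix factorization is determined by its linear part. The linear parts are the modules over a semisimple algebra whose centre has dimension $2^r$.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic not $2$, and let $n\ge1$. Fix signs $\varepsilon_{ij}=\varepsilon_{ji}=\pm1$ with $\varepsilon_{ii}=1$, and put
$$S=k\langle x_1,\dots,x_n\rangle/(x_ix_j-\varepsilon_{ij}x_jx_i),\qquad f=x_1^2+\dots+x_n^2,\qquad A=S/(f),$$
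with $\deg x_i=1$. The element $f$ is central.

A finitely generated graded right $A$-module $M$ is *maximal Cohen–Macaulay* (MCM) if $\operatorname{Ext}^i_A(M,A)=0$ for all $i>0$. The stable category $\underline{\mathsf{CM}}^{\mathbb Z}(A)$ of these modules is triangulated, and its translation $[1]$ is the cosyzygy functor.

Let $G$ be the graph on $\{1,\dots,n\}$ in which $i\neq j$ are adjacent when $\varepsilon_{ij}=1$. Add a vertex $0$ adjacent to all the others, and let $\Delta=\Delta(G)$ be the adjacency matrix of the resulting graph over $\mathbb F_2$.

**Theorem** (Higashitani–Ueyama [HU, Theorems 1.2 and 1.3]). *Let $r=\dim_{\mathbb F_2}\ker\Delta$.*

**(a)** *There is a triangle equivalence $\underline{\mathsf{CM}}^{\mathbb Z}(A)\simeq\mathsf{D^b}(\operatorname{mod}k^{2^r})$. Up to isomorphism and degree shift, $A$ has exactly $2^r$ indecomposable non-projective graded MCM modules.*

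**(b)** *The graph $G$ can be reduced to the one-vertex graph by mutations, relative mutations, Knörrer reductions and two points reductions. Every such reduction uses exactly $r$ two points reductions.*

The four operations are recalled in §5.

### Earlier proofs

The proof in [HU] brings $G$ to a normal form and applies four lemmas of Mori and Ueyama [MU2], one for each operation. Those lemmas rest on a noncommutative Knörrer periodicity theorem and on a theorem of Smith and Van den Bergh [SV]. The latter describes $\underline{\mathsf{CM}}^{\mathbb Z}(A)$ as the derived category of the even Clifford algebra $C(A)=A^![w^{-1}]_0$, extending work of Buchweitz, Eisenbud and Herzog [BEH].

Ueyama [U3, Lemma 3.6] later computed $C(A)$ itself, again by graph operations. Together with [SV], this gives a proof without Knörrer periodicity. These are the proofs I know of, and they are the two sources given for the theorem in the 2026 paper [OU]. In related work, He and Ye [HY] describe $C(A)$ through Clifford deformations, and Goetz [G] constructs a faithful functor from Clifford modules to matrix factorizations.

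One can shorten the computation of $C(A)$ by using the known structure of Clifford algebras of graphs [K]. The main difficulty then remains inside [SV]. That result needs the Koszul property of $A$, a central regular element $w$ of the Koszul dual $A^!$, derived Koszul duality, and passage to quotient categories.

### What is new

The contribution is the proof. A single elementary lemma (Lemma 2) replaces the Smith–Van den Bergh theorem, Knörrer periodicity and the four Mori–Ueyama lemmas. Its cases $s=0$ and $s=1$ say that taking the linear part of a matrix factorization is faithful and full. Part (a) then needs no graph operations, and the border of $\Delta$ appears naturally: the vertex $0$ is the parity operator. Part (b) is Gaussian elimination.

We use only the following standard facts:

- $S$ is a noetherian domain of finite global dimension, with basis the monomials $x_1^{a_1}\cdots x_n^{a_n}$.
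- Finitely generated graded $S$-modules have minimal free resolutions.
- Rees's lemma, and the theorems of Krull–Schmidt, Maschke and Wedderburn.

Several ideas are borrowed. Matrix factorizations are due to Eisenbud [E]. The link between linear factorizations and Clifford modules is from [BEH]. Differentiating $d^2=f$ to obtain a null-homotopy is a standard commutative device, used systematically in [DM]; here we use a twisted derivative. The matrix form of the two mutations in §5 is from [HU].

## 2. Matrix factorizations

Let $\mathfrak m=(x_1,\dots,x_n)\subset S$. For a matrix $\varphi$ over $S$ and an ideal $I$, we write $\varphi\in I$ if all entries of $\varphi$ lie in $I$.

Let $V=V^0\oplus V^1$ be a finite-dimensional $\mathbb Z$-graded vector space, split into graded even and odd parts. Let $F=V\otimes_kS=F^0\oplus F^1$ be the corresponding free right $S$-module. Maps $F\to F'$ between two such modules are elements of $\operatorname{Hom}_k(V,V')\otimes_kS$, that is, matrices over $S$. They compose by ordinary matrix multiplication. We call a map $\varphi$ *homogeneous* if it has both a degree and a parity $|\varphi|$.

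A *factorization* is a pair $(V,d)$, where $d$ is an odd endomorphism of $F$ of degree $1$ such that
$$d^2=f\qquad\text{and}\qquad d\in\mathfrak m .$$
Thus all our factorizations are reduced. For factorizations $(V,d)$ and $(V',d')$ and a homogeneous map $\varphi\colon F\to F'$, put
$$D\varphi=d'\varphi-(-1)^{|\varphi|}\varphi d .$$
Then $D^2=0$, because $f$ is central. Also, $\varphi\in\mathfrak m^s$ implies $D\varphi\in\mathfrak m^{s+1}$.

Factorizations form the homotopy category $\mathcal H$. Its morphisms are the even maps $\varphi$ of degree $0$ with $D\varphi=0$, modulo the maps $D\eta$ with $\eta$ odd of degree $-1$. Let $\Sigma$ be the operation that exchanges $V^0$ with $V^1$ and applies the degree shift $(1)$.

**Proposition 1** (Eisenbud's correspondence). *The assignment $\operatorname{Cok}(V,d)=F^0/dF^1$ is a $k$-linear equivalence $\mathcal H\to\underline{\mathsf{CM}}^{\mathbb Z}(A)$. It commutes with degree shifts, and $\operatorname{Cok}(\Sigma X)\cong(\operatorname{Cok}X)[1]$ for every $X$.*

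This general fact about hypersurfaces does not depend on the form of $f$; see [E], [CCKM] and [MU1, Theorem 6.6]. The appendix gives the usual proof for completeness.

## 3. The key lemma

**Lemma 2.** *Let $(V,d)$ and $(V',d')$ be factorizations, and let $s\ge0$. If $\varphi\colon F\to F'$ is homogeneous, $D\varphi=0$ and $\varphi\in\mathfrak m^{s+1}$, then $\varphi=D\eta$ for some homogeneous $\eta\in\mathfrak m^s$.*

*Proof.* Put $I_j=(x_1,\dots,x_j)$, so that $I_0=0$ and $I_n=\mathfrak m$. We prove the claim for $\varphi\in I_j$ by induction on $j$. The case $j=0$ is trivial, so let $j\geq1$.

Let $\sigma$ be the automorphism $x_i\mapsto\varepsilon_{ij}x_i$ of $S$, so that $ax_j=x_j\sigma(a)$ for all $a\in S$. Define a $k$-linear map $\partial\colon S\to S$ by
$$\partial x_j=1,\qquad\partial x_i=0\quad(i\ne j),\qquad\partial(ab)=a\,\partial(b)+\partial(a)\,\sigma(b).$$
This is well defined, because $\sigma$ rescales each defining relation and $\partial$ kills it. The only case to check is $\partial(x_ix_j-\varepsilon_{ij}x_jx_i)=x_i-\varepsilon_{ij}^2x_i=0$ for $i\neq j$. Since $\partial f=2x_j$, applying $\partial$ entrywise to $d'^2=f$ gives
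$$d'\,\partial(d')+\partial(d')\,\sigma(d')=2x_j.\tag{1}$$

Write $\equiv$ for congruence modulo $I_{j-1}$. An ordered monomial that lies in $I_j$ but not in $I_{j-1}$ begins with $x_j$. Hence $\varphi\equiv x_j\psi$ for a homogeneous $\psi\in\mathfrak m^s$ of the same parity as $\varphi$. Then
$$0=D\varphi\equiv x_j\bigl(\sigma(d')\psi-(-1)^{|\varphi|}\psi d\bigr).$$
We may cancel $x_j$, because $S/I_{j-1}$ is a skew polynomial ring in $x_j,\dots,x_n$. Thus $\sigma(d')\psi\equiv(-1)^{|\varphi|}\psi d$.

Put $\eta=\frac12\partial(d')\psi\in\mathfrak m^s$. It has degree $\deg\varphi-1$ and parity opposite to that of $\varphi$. By the last congruence and (1),
$$2D\eta=d'\partial(d')\psi+(-1)^{|\varphi|}\partial(d')\psi d\equiv\bigl(d'\partial(d')+\partial(d')\sigma(d')\bigr)\psi=2x_j\psi\equiv2\varphi .$$
So $\varphi-D\eta$ lies in $I_{j-1}\cap\mathfrak m^{s+1}$ and is killed by $D$. Applying the induction hypothesis to it finishes the proof. ∎

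## 4. Proof of part (a)

Let
$$\Lambda=k\langle t_0,t_1,\dots,t_n\rangle\big/\bigl(t_i^2-1,\ \ t_it_j-(-1)^{\Delta_{ij}}t_jt_i\bigr),$$
placed in degree $0$. Let $\operatorname{gr}\Lambda$ be the category of finite-dimensional $\mathbb Z$-graded left $\Lambda$-modules.

### Step 1. Taking linear parts is an equivalence $\mathcal H\to\operatorname{gr}\Lambda$

Given a factorization $(V,d)$, let $t_0$ act as $1$ on $V^0$ and as $-1$ on $V^1$. Define operators $t_1,\dots,t_n$ of degree $0$ on $V$ by
$$d\equiv\sum_{i=1}^nt_i\otimes x_i\pmod{\mathfrak m^2}.$$
They are odd, so they anticommute with $t_0$. The quadratic part of the equation $d^2=f$ is
$$\sum_{i\ge1}t_i^2\otimes x_i^2+\sum_{1\le i<j}(t_it_j+\varepsilon_{ij}t_jt_i)\otimes x_ix_j=1\otimes f.\tag{2}$$
Since $-\varepsilon_{ij}=(-1)^{\Delta_{ij}}$ for $i\ne j$, equation (2) is equivalent to the defining relations among $t_1,\dots,t_n$. Hence $V\in\operatorname{gr}\Lambda$.

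Let $\varphi\colon F\to F'$ be even of degree $0$, with constant term $\varphi_0\colon V\to V'$. Then
$$D\varphi\equiv\sum_{i=1}^n(t_i\varphi_0-\varphi_0t_i)\otimes x_i\pmod{\mathfrak m^2}.$$
So $\varphi_0$ is $\Lambda$-linear if and only if $D\varphi\in\mathfrak m^2$. A map of the form $D\eta$ has constant term zero. Therefore $(V,d)\mapsto V$ and $\varphi\mapsto\varphi_0$ define a functor $\mathcal H\to\operatorname{gr}\Lambda$, which commutes with degree shifts.

- *It is essentially surjective.* Given $V\in\operatorname{gr}\Lambda$, split it into the eigenspaces of $t_0$ and put $d=\sum_{i\ge1}t_i\otimes x_i$. Then $d^2=f$ by (2).
- *It is faithful.* If $D\varphi=0$ and $\varphi_0=0$, then $\varphi=D\eta$ by Lemma 2 with $s=0$.
- *It is full.* Let $g\colon V\to V'$ be a morphism in $\operatorname{gr}\Lambda$. Then $D(g\otimes1)$ lies in $\mathfrak m^2$ and is killed by $D$. By Lemma 2 with $s=1$, it equals $D\eta$ for an even $\eta\in\mathfrak m$ of degree $0$. So $g\otimes1-\eta$ is a morphism with constant term $g$.

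Together with Proposition 1, this gives
$$\underline{\mathsf{CM}}^{\mathbb Z}(A)\simeq\operatorname{gr}\Lambda.\tag{3}$$

### Step 2. The algebra $\Lambda$ is semisimple and has $2^r$ simple modules

This computation is well known; compare [K]. The products $t^u=t_0^{u_0}\cdots t_n^{u_n}$, for $u\in\mathbb F_2^{n+1}$, span $\Lambda$. They form a basis, because the rule
$$t^ut^v=(-1)^{\sum_{i>j}\Delta_{ij}u_iv_j}\,t^{u+v}$$
defines an algebra on $2^{n+1}$ independent symbols in which the relations hold. It is associative since the exponent is bilinear.

The elements $\pm t^u$ form a finite $2$-group, and $\Lambda$ is a quotient of its group algebra. So $\Lambda$ is semisimple by Maschke's theorem.

Conjugation by $t_i$ multiplies $t^u$ by $(-1)^{(\Delta u)_i}$. Hence the centre of $\Lambda$ has basis $\{t^u:\Delta u=0\}$ and dimension $2^r$. By Wedderburn's theorem, $\Lambda$ is a product of $N=2^r$ matrix algebras over $k$.

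### Step 3. Conclusion

Let $X_1,\dots,X_N$ correspond under (3) to the simple $\Lambda$-modules placed in degree $0$. Up to isomorphism and degree shift, these are exactly the indecomposable objects of the stable category. By Krull–Schmidt, indecomposable objects of the stable category correspond bijectively to indecomposable non-projective MCM modules. This proves the count in (a).

On $\operatorname{gr}\Lambda$, the operation $\Sigma$ changes the sign of $t_0$ and shifts the degree by one. So it maps the simple modules in degree $m$ bijectively to those in degree $m-1$. Hence the objects $X_a[m]$, for $1\le a\le N$ and $m\in\mathbb Z$, represent each simple object of $\operatorname{gr}\Lambda$ exactly once. Every object is therefore a finite direct sum of them, and
$$\operatorname{Hom}(X_a[m],X_b[l])=\begin{cases}k&\text{if }(a,m)=(b,l),\\0&\text{otherwise.}\end{cases}$$

It follows that
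$$\mathsf{D^b}(\operatorname{mod}k^N)\to\underline{\mathsf{CM}}^{\mathbb Z}(A),\qquad(U_1,\dots,U_N)\mapsto\bigoplus_{a,m}H^m(U_a)\otimes_kX_a[-m]$$
is an equivalence commuting with $[1]$. Every distinguished triangle in the source is a direct sum of rotations of triangles $U\xrightarrow{1}U\to0\to U[1]$, and the functor preserves these. So it is a triangle equivalence. ∎

## 5. Proof of part (b)

To *toggle* a pair of vertices is to change it from an edge to a non-edge, or conversely. The four operations are as follows.

1. *Mutation* at $v$ toggles $vw$ for every $w\ne v$.
2. *Relative mutation* $\mu_{v\leftarrow u}$, for $u\neq v$, toggles $vw$ for every neighbour $w\neq v$ of $u$. As in the Relative Mutation Lemma of [HU] and [MU2], it is applied only when there is an isolated vertex $z\ne u,v$.
3. *Knörrer reduction* deletes both ends of an isolated edge $vw$.
4. *Two points reduction* deletes $v$, where $v$ and $w$ are distinct isolated vertices.

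**A reduction exists.** Fix a vertex $z$ and mutate at each of its neighbours. This isolates $z$.

Suppose an edge $uv$ remains. For $w\notin\{u,v,z\}$, the operation $\mu_{w\leftarrow v}$ toggles $wu$ and no other pair that meets $\{u,v,z\}$. Likewise, $\mu_{w\leftarrow u}$ toggles $wv$ and no other such pair. So we can isolate the edge $uv$ and delete it, keeping $z$ isolated. Repeat until no edge is left, and finish with two points reductions.

**Every reduction has $r$ steps of type 4.** To *add $u$ to $v$* in an adjacency matrix over $\mathbb F_2$ means to add row $u$ to row $v$ and then column $u$ to column $v$. This preserves the nullity, and it toggles $vw$ for every neighbour $w\ne v$ of $u$. Let $G'$ be the result of applying one operation to $G$. In the four cases, with the notation above, $\Delta(G)$ transforms as follows.

1. Adding $0$ to $v$ gives $\Delta(G')$.
2. Adding $u$ and $z$ to $v$ gives $\Delta(G')$.
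3. Adding $v$ and $w$ to $0$ gives $\Delta(G')\oplus\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
4. Adding $w$ to $v$ gives $\Delta(G')\oplus(0)$.

So the first three operations preserve the nullity of $\Delta$, and the fourth lowers it by one. The one-vertex graph has $\Delta=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, of nullity $0$. Hence the fourth operation is used exactly $r$ times. ∎

## 6. The two consequences in [HU]

Theorem 1.4 of [HU] says that $A$ is a graded isolated singularity. It is deduced there from the finiteness in (a) by [U1, Theorem 3.4], and that deduction is unchanged. Their remaining theorem also has a short proof.

**Corollary** ([HU, Theorem 1.5]). *At most $\binom{r+1}2$ irreducible components of the point scheme of $S$ are isomorphic to $\mathbb P^1$.*

*Proof.* As in [HU], we start from the known description of the point scheme [U2, Theorem 2.3]. It is cut out in $\mathbb P^{n-1}$ by the monomials $x_ix_jx_l$ with $\varepsilon_{ij}\varepsilon_{jl}\varepsilon_{li}=-1$, that is, with $\Delta_{ij}+\Delta_{jl}+\Delta_{li}=0$, where $i,j,l$ are distinct. Its line components therefore correspond to the pairs $\{i,j\}$ for which this equation holds for every other vertex $l$ of $G$.

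For such a pair, $e_i+e_j+\Delta_{ij}e_0\in\ker\Delta$, where $e_0,\dots,e_n$ is the standard basis. So the corresponding vectors $e_i+e_j$ span a space of dimension at most $r$.

View these pairs as the edges of a graph whose connected components have sizes $n_c$. The dimension of the span is $\sum_c(n_c-1)$, so in particular each $n_c\le r+1$. The number of pairs is therefore at most
$$\sum_c\binom{n_c}2\le\frac{r+1}2\sum_c(n_c-1)\le\binom{r+1}2.\qquad∎$$

## Appendix. Proof of Proposition 1

Let $(V,d)$ be a factorization and put $M=F^0/dF^1$. This is an $A$-module, since $f=d^2$. Write $\bar F=F/Ff$.

**Objects.** The map $d$ is injective, since $d^2=f$. The periodic complex $(\bar F,d)$ is exact: if $dp=qf=d(dq)$, then $p=dq$. The same argument applied to $\operatorname{Hom}_S(F,S)$ shows that its $A$-dual is exact. Hence $M$ is MCM, and there is an exact sequence
$$0\to M\xrightarrow{\ \iota\ }\bar F^1(1)\to\operatorname{Cok}\Sigma(V,d)\to0,$$
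where $\iota$ is induced by $d$. This identifies the last term with $M[1]$. Exactness of the dual also shows that every map from $M$ to a graded projective module factors through $\iota$.

For $\eta$ odd of degree $-1$, the map $M\to M'$ induced by $D\eta=d'\eta+\eta d$ factors through $\iota$. So $\operatorname{Cok}$ is a functor from $\mathcal H$ to the stable category. It clearly commutes with degree shifts.

We shall use the following observation twice.

$(*)$ *A homogeneous $\chi$ with $D\chi=0$ that vanishes on $F^0$ or on $F^1$ is zero.*

Indeed, $d'\chi=\pm\chi d$, and $d'$ is injective.

**Full.** A map $M\to M'$ lifts to the free presentations over $S$. This gives an even $\varphi$ of degree $0$ such that $D\varphi$ vanishes on $F^1$. By $(*)$, $D\varphi=0$.

**Faithful.** Suppose that $\operatorname{Cok}\varphi$ factors through a projective module. Then it is $\iota$ followed by a map $\bar F^1(1)\to M'$, which we lift to $\eta_1\colon F^1(1)\to F'^0$. Now $\varphi-\eta_1d$ maps $F^0$ into $d'F'^1$. So on $F^0$ it equals $d'\eta_0$ for some $\eta_0\colon F^0\to F'^1(-1)$. Put $\eta=\eta_0+\eta_1$. Then $\varphi-D\eta$ vanishes on $F^0$, and $(*)$ gives $\varphi=D\eta$.

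**Essentially surjective.** Let $M$ be MCM. We may assume that it has no nonzero free summand. Rees's lemma gives $\operatorname{Ext}^{i+1}_S(M,S)\cong\operatorname{Ext}^i_A(M,A)$ up to degree shift, and this vanishes for $i\ge1$. Since $S$ is noetherian of finite global dimension, $M$ has a minimal free resolution over $S$ of the form
$$0\to F^1(-1)\xrightarrow{\ \alpha\ }F^0\to M\to0,\qquad\alpha\in\mathfrak m .$$
As $Mf=0$, we have $\alpha\beta=f$ for some $\beta\colon F^0\to F^1(1)$. Then $\beta\alpha=f$, because $\alpha$ is injective.

If an entry of $\beta$ were a nonzero scalar, its row would induce a surjection from $M$ onto a shift of $A$. This surjection would split, contrary to our assumption. So $\beta\in\mathfrak m$, and $d=\left(\begin{smallmatrix}0&\alpha\\\beta&0\end{smallmatrix}\right)$ defines a factorization with cokernel $M$. ∎

## References

[BEH] R.-O. Buchweitz, D. Eisenbud, J. Herzog, *Cohen–Macaulay modules on quadrics*, in Lecture Notes in Math. 1273, Springer, 1987.

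[CCKM] T. Cassidy, A. Conner, E. Kirkman, W. F. Moore, *Periodic free resolutions from twisted matrix factorizations*, arXiv:1307.8415.

[DM] T. Dyckerhoff, D. Murfet, *Pushing forward matrix factorizations*, Duke Math. J. 162 (2013), 1249–1311.

[E] D. Eisenbud, *Homological algebra on a complete intersection, with an application to group representations*, Trans. Amer. Math. Soc. 260 (1980), 35–64.

[G] P. Goetz, *Curved DG modules and matrix factorizations from noncommutative quadric hypersurfaces*, arXiv:2606.10146.

[HU] A. Higashitani, K. Ueyama, *Combinatorial study of stable categories of graded Cohen–Macaulay modules over skew quadric hypersurfaces*, arXiv:1910.10612.

[HY] J.-W. He, Y. Ye, *Clifford deformations of Koszul Frobenius algebras and noncommutative quadrics*, arXiv:1905.04699.

[K] T. Khovanova, *Clifford algebras and graphs*, arXiv:0810.3322.

[MU1] I. Mori, K. Ueyama, *Noncommutative matrix factorizations with an application to skew exterior algebras*, arXiv:1806.07577.

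[MU2] I. Mori, K. Ueyama, *Noncommutative Knörrer's periodicity theorem and noncommutative quadric hypersurfaces*, arXiv:1905.12266.

[OU] T. Oshio, K. Ueyama, *A note on even Clifford algebras of skew quadric hypersurfaces*, arXiv:2604.07127.

[SV] S. P. Smith, M. Van den Bergh, *Noncommutative quadric surfaces*, J. Noncommut. Geom. 7 (2013), 817–856.

[U1] K. Ueyama, *Graded maximal Cohen–Macaulay modules over noncommutative graded Gorenstein isolated singularities*, J. Algebra 383 (2013), 85–103.

[U2] K. Ueyama, *On Knörrer periodicity for quadric hypersurfaces in skew projective spaces*, arXiv:1809.04305.

[U3] K. Ueyama, *Derived categories of skew quadric hypersurfaces*, arXiv:2008.02255.
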